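# A short proof of the Bercovici–Pata theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Bercovici and Pata that classical and free convolution powers converge under the same conditions. Classical convergence is turned directly into free convergence by a Laplace transform, and the theorem becomes a cycle of three implications. The only result taken from free probability is the existence and additivity of the Voiculescu transform. The classical convergence criterion and the two Lévy–Hinčin formulas, on which the original proof depends, are obtained as consequences.

## 1. Introduction

Let $\mathcal M$ be the set of Borel probability measures on $\mathbf R$. For $\mu\in\mathcal M$ we write $\mu^{*k}$ and $\mu^{\boxplus k}$ for its $k$th powers under classical and free additive convolution. We write $\hat\mu(t)=\int e^{itx}\,d\mu(x)$ for its Fourier transform and $\phi_\mu$ for its Voiculescu transform, which is recalled in Section 2. Finite measures converge *weakly* when the integrals of all bounded continuous functions converge, and *vaguely* when this is required only of continuous functions vanishing at infinity.

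The following notions make sense for either convolution. A measure is *infinitely divisible* if it has roots of all orders in $\mathcal M$. Two measures are *equivalent* if a map $x\mapsto ax+b$, $a>0$, carries one to the other. A measure other than a point mass is *stable* if its equivalence class is closed under convolution. The *partial domain of attraction* of $\nu$ consists of those $\mu$ for which there are measures $\mu_n$ equivalent to $\mu$ and integers $k_1<k_2<\cdots$ such that the $k_n$th power of $\mu_n$ tends weakly to $\nu$. It is denoted by $\mathcal P_*(\nu)$ or $\mathcal P_\boxplus(\nu)$. Requiring $k_n=n$ gives the *domains of attraction* $\mathcal D_*(\nu)$ and $\mathcal D_\boxplus(\nu)$.

By a *pair* $(\gamma,\sigma)$ we mean a real number together with a finite positive Borel measure on $\mathbf R$. To each pair we attach the functions

$$\psi^{\gamma,\sigma}(t)=i\gamma t+\int\Big(e^{itx}-1-\frac{itx}{1+x^2}\Big)\frac{1+x^2}{x^2}\,d\sigma(x),\qquad t\in\mathbf R,$$

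$$H^{\gamma,\sigma}(z)=\gamma+\int\frac{1+xz}{z-x}\,d\sigma(x),\qquad \Im z>0.$$

The first integrand is given the value $-t^2/2$ at $x=0$. Our main goal is the following statement.

1.1. THEOREM. *Let $\mu_n\in\mathcal M$, let $k_n$ be positive integers tending to infinity, and put*

$$\gamma_n=k_n\int\frac{x}{1+x^2}\,d\mu_n(x),\qquad d\sigma_n(x)=k_n\frac{x^2}{1+x^2}\,d\mu_n(x).$$

*Each of the conditions below implies the other two:*

(1) *$\mu_n^{*k_n}$ converges weakly to some $\nu\in\mathcal M$;*

(2) *$\mu_n^{\boxplus k_n}$ converges weakly to some $\rho\in\mathcal M$;*

(3) *there is a pair $(\gamma,\sigma)$ such that $\gamma_n\to\gamma$ and $\sigma_n\to\sigma$ weakly.*

*When they hold, $\hat\nu=\exp\psi^{\gamma,\sigma}$ and $\phi_\rho=H^{\gamma,\sigma}$.*

Nothing is assumed here about the limits $\nu$ and $\rho$. For this reason the description of the infinitely divisible laws comes out together with the correspondence between them.

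1.2. THEOREM. *The formulas*

$$\widehat{\nu_*^{\gamma,\sigma}}=\exp\psi^{\gamma,\sigma},\qquad \phi_{\nu_\boxplus^{\gamma,\sigma}}=H^{\gamma,\sigma}$$

*define bijections from the set of pairs onto the $*$-infinitely divisible and the $\boxplus$-infinitely divisible measures, respectively. Let $\Lambda$ be the bijection $\nu_*^{\gamma,\sigma}\mapsto\nu_\boxplus^{\gamma,\sigma}$, and let $\nu$ be $*$-infinitely divisible. For any $\mu_n\in\mathcal M$ and $k_n\to\infty$,*

$$\mu_n^{*k_n}\to\nu\ \text{ weakly}\quad\Longleftrightarrow\quad\mu_n^{\boxplus k_n}\to\Lambda\nu\ \text{ weakly}.$$

*In particular, $\mathcal P_*(\nu)=\mathcal P_\boxplus(\Lambda\nu)$ and $\mathcal D_*(\nu)=\mathcal D_\boxplus(\Lambda\nu)$. Moreover, $\Lambda$ maps the $*$-stable laws onto the $\boxplus$-stable laws.*

These statements contain the main results of Bercovici and Pata [4, Theorems 1.2, 1.4 and 3.4]. Their proof quotes the equivalence of (1) and (3) from Gnedenko and Kolmogorov [9], and the free Lévy–Hinčin formula from [5]. It then compares (2) with (3) by means of a continuity theorem for $\phi_\mu$ and asymptotic estimates for inverse functions, uniform over tight families.

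Chistyakov and Götze [8] treated general triangular arrays by subordination, and Bercovici and Wang [6] did so with Voiculescu transforms. Belinschi, Popa and Vinnikov [3], working with operator-valued distributions, compared free with Boolean powers through the explicit subordination function of a convolution power. The shortest proof that we can assemble from earlier work uses their method and consists of three equivalences: free convergence with Boolean convergence, Boolean convergence with (3), and (3) with classical convergence. The last of these is again the theorem in [9].

We prove instead the cycle $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$. The first step rests on the identity

$$k\int\frac{x}{iy-x}\,d\mu(x)=\int_0^\infty e^{-s}\,k\big(\hat\mu(-s/y)-1\big)\,ds,\qquad y>0.$$

The right side is controlled by $\mu^{*k}$, and the left side determines $\mu^{\boxplus k}$ through an exact formula. The second step is a compactness argument, and the third is immediate. Thus the difficult half of the classical criterion, $(1)\Rightarrow(3)$, is neither quoted nor proved separately. We also need no uniform estimates for inverse functions, no continuity theorem for $\phi_\mu$, no general subordination theorem, no Boolean intermediary, and no representation theorem of Lévy–Hinčin or Nevanlinna type. Besides Theorem 2.1 below, the tools are Lévy's continuity theorem, Helly's selection theorem, Stieltjes inversion and the identity theorem.

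Several ingredients are known. Lemma 2.2 rewrites the formulas of Belinschi and Bercovici [2] for the subordination function of a power and for its inverse; see [3] and [7, §3] for their use in limit theorems. Lemma 2.3 is a form of the standard continuity property of Nevanlinna integrals, and Lemma 3.1 uses familiar devices from the theory of characteristic functions. A Laplace transform relation between $\log\hat\nu$ and $\phi_{\Lambda\nu}$ was derived from the two Lévy–Hinčin formulas by Barndorff-Nielsen and Thorbjørnsen [1] and by Jurek (see [10]). Jurek also stresses that Cauchy transforms are Laplace transforms of characteristic functions. What we have not found elsewhere is the use of this relation before passing to the limit, and the cyclic proof which results. All the lemmas are proved in full.

Section 2 collects what is needed about Cauchy transforms, and Theorem 1.1 is proved in Section 3. Theorem 1.2 is deduced in Section 4. Section 5 adds the Boolean case of [4].

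## 2. Cauchy transforms of free convolution powers

Let $\mathbf C^+$ be the open upper half-plane. The Cauchy transform of a finite positive measure $\lambda$ on $\mathbf R$ is the analytic function

$$G_\lambda(z)=\int\frac{d\lambda(x)}{z-x},\qquad z\in\mathbf C^+.$$

It determines $\lambda$, by Stieltjes inversion. For a function $z=z(y)$ we write $z\sim iy$ if $z(y)/(iy)\to1$ as $y\to+\infty$. Dominated convergence gives

$$zG_\lambda(z)\to\lambda(\mathbf R)\quad\text{if } z\sim iy.\tag{2.1}$$

Furthermore, for $\lambda_n\in\mathcal M$,

$$G_{\lambda_n}(z_n)\to G_\lambda(z)\quad\text{if $\lambda_n\to\lambda$ vaguely and $z_n\to z\in\mathbf C^+$},\tag{2.2}$$

because the integrands vanish at infinity and converge uniformly.

For $\mu\in\mathcal M$, the function $F_\mu=1/G_\mu$ maps $\mathbf C^+$ into itself, and $F_\mu(iy)\sim iy$. Set $\Gamma_M=\{x+iy:|x|<y,\ y>M\}$. The next result is the analytic description of free convolution, and it may serve as the definition of $\boxplus$. It is due to Voiculescu [13] for compact supports, to Maassen [11] for finite variance, and to Bercovici and Voiculescu [5, §5] in general.

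2.1. THEOREM. *Let $\mu,\mu'\in\mathcal M$. For sufficiently large $M$, the function $F_\mu$ is one-to-one on $\Gamma_M$, and there is an analytic function $\phi_\mu$ on $\Gamma_M$ such that*

$$F_\mu(u+\phi_\mu(u))=u,\qquad \phi_\mu(u)=o(u)\ \text{ as } u\to\infty.$$

*Moreover, $\phi_{\mu\boxplus\mu'}=\phi_\mu+\phi_{\mu'}$ on $\Gamma_M$ for sufficiently large $M$.*

Identities involving $\phi_\mu$ are always understood on some $\Gamma_M$. We never need to know how $M$ depends on $\mu$. By the identity theorem, $\phi_\mu$ determines $F_\mu$, and hence $\mu$. If $u\sim iy$ and $w\sim iy$, then $u$, $w$ and $u+\phi_\mu(u)$ eventually lie in $\Gamma_M$. Therefore, for large $y$,

$$F_\mu(w)=u\quad\Longleftrightarrow\quad w-u=\phi_\mu(u).\tag{2.3}$$

This allows us to eliminate the Voiculescu transform.

2.2. LEMMA. *Let $\mu\in\mathcal M$, $\rho=\mu^{\boxplus k}$, and $L(z)=k(zG_\mu(z)-1)$.*

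(a) *For every $z\in\mathbf C^+$,*

$$L\Big(\frac zk+\Big(1-\frac1k\Big)F_\rho(z)\Big)=zG_\rho(z)-1.$$

(b) *If $y_0>0$ and $|L(iy)|\le 1/2$ for all $y>y_0$, then*

$$G_\rho\Big(iy\,\frac{1+L(iy)}{1+L(iy)/k}\Big)=\frac{1+L(iy)/k}{iy},\qquad y>y_0.$$

*Proof.* Suppose that $u,w,z\sim iy$ and $z-u=k(w-u)$. Since $\phi_\rho=k\phi_\mu$, relation (2.3) shows that, for large $y$,

$$F_\mu(w)=u\quad\Longleftrightarrow\quad F_\rho(z)=u.\tag{2.4}$$

For (a), put $\omega(z)=z/k+(1-1/k)F_\rho(z)$, which lies in $\mathbf C^+$ by convexity. Apply (2.4) with $z=iy$, $u=F_\rho(iy)$ and $w=\omega(iy)$. It gives $G_\mu\circ\omega=G_\rho$ on a half-line, and hence on $\mathbf C^+$. Consequently

$$L(\omega(z))=k\big(\omega(z)G_\rho(z)-1\big)=zG_\rho(z)-1.$$

For (b), note that $L(iy)\to0$ by (2.1), and apply (2.4) with

$$w=iy,\qquad u=F_\mu(iy)=\frac{iy}{1+L(iy)/k},\qquad z=u\,(1+L(iy)).$$

This proves the formula for large $y$. For every $y>y_0$, the numbers $1+L(iy)$ and $1+L(iy)/k$ are nonzero and have arguments in $[-\pi/6,\pi/6]$, so $z\in\mathbf C^+$. Both sides of the formula are therefore real-analytic on $(y_0,\infty)$, and they agree throughout that interval. $\square$

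The next lemma recovers convergence of pairs from convergence of their integrals.

2.3. LEMMA. *Let $(\gamma_n,\sigma_n)$ be pairs, and let $\lambda,\rho\in\mathcal M$. Suppose that for each $z\in\mathbf C^+$ there are points $w_n\in\mathbf C^+$ such that*

$$w_n\to F_\lambda(z),\qquad H^{\gamma_n,\sigma_n}(w_n)\to z-F_\rho(z).$$

*Then $\gamma_n\to\gamma$ and $\sigma_n\to\sigma$ weakly, for a pair which satisfies*

$$H^{\gamma,\sigma}(F_\lambda(z))=z-F_\rho(z),\qquad z\in\mathbf C^+.\tag{2.5}$$

*Proof.* Let $\overline{\mathbf R}=\mathbf R\cup\{\infty\}$ be the one-point compactification. The kernel

$$K(w,x)=\frac{1+xw}{w-x}=-w+\frac{1+w^2}{w-x}$$

extends continuously to $\mathbf C^+\times\overline{\mathbf R}$, with $K(w,\infty)=-w$, and

$$-\Im K(w,x)=\frac{(1+x^2)\,\Im w}{|w-x|^2}\ge\frac{\Im w}{1+|w|^2}.$$

The hypothesis at a single point $z$ thus shows that $\sigma_n(\mathbf R)$ is bounded, and then that $\gamma_n$ is bounded. So every subsequence has a further subsequence along which $\gamma_n\to\gamma$ and $\sigma_n\to\sigma$ weakly on $\overline{\mathbf R}$. Since $K(w_n,\cdot)$ converges uniformly, any such limit satisfies

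$$\gamma+\int_{\overline{\mathbf R}}K(F_\lambda(z),x)\,d\sigma(x)=z-F_\rho(z).$$

Taking imaginary parts at $z=iy$, we find

$$\sigma(\{\infty\})\le\frac{|iy-F_\rho(iy)|}{\Im F_\lambda(iy)}\to0\quad\text{as } y\to\infty.$$

Hence $\sigma$ is carried by $\mathbf R$, the subsequence converges weakly on $\mathbf R$, and (2.5) holds.

As $F_\lambda$ is not constant, (2.5) determines the analytic function

$$H^{\gamma,\sigma}(w)=\gamma-\sigma(\mathbf R)w+(1+w^2)G_\sigma(w).$$

Its value at $i$ gives $\gamma$ and $\sigma(\mathbf R)$, and its other values then give $G_\sigma$. The limit is therefore the same for all subsequences. $\square$

## 3. Fourier transforms and limit laws

Throughout this section $\mu_n$, $k_n$, $\gamma_n$ and $\sigma_n$ are as in Theorem 1.1, and

$$\rho_n=\mu_n^{\boxplus k_n},\qquad \psi_n(t)=k_n(\hat\mu_n(t)-1),\qquad L_n(z)=k_n(zG_{\mu_n}(z)-1).$$

These objects are related by three identities:

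$$L_n(iy)=\int_0^\infty e^{-s}\psi_n(-s/y)\,ds,\qquad zL_n(z)=H^{\gamma_n,\sigma_n}(z),\qquad \psi_n=\psi^{\gamma_n,\sigma_n}.\tag{3.1}$$

The last is immediate from the definitions. The first two follow on integrating

$$\frac{x}{iy-x}=\int_0^\infty e^{-s}(e^{-isx/y}-1)\,ds,\qquad \frac{xz}{z-x}=\frac{x}{1+x^2}+\frac{1+xz}{z-x}\cdot\frac{x^2}{1+x^2}$$

against $k_n\,d\mu_n(x)$. Each identity in (3.1) will yield one implication of the theorem. To take limits in the first, we need a dominating function.

3.1. LEMMA. *If $\mu_n^{*k_n}$ converges weakly to $\nu\in\mathcal M$, then $\psi_n$ converges locally uniformly on $\mathbf R$, and there is a constant $C$ such that $|\psi_n(t)|\le C(1+t^2)$ for all $n$ and $t$.*

*Proof.* Let $a>0$ be such that $\hat\nu$ has no zeros in $I=[-a,a]$. Let $\psi$ be the continuous logarithm of $\hat\nu$ on $I$ with $\psi(0)=0$. We have $\hat\mu_n^{k_n}\to\hat\nu$ uniformly on $I$. For large $n$, the principal logarithm therefore defines continuous functions

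$$\ell_n=\psi+\operatorname{Log}(\hat\mu_n^{k_n}/\hat\nu),$$

which tend to $\psi$ uniformly on $I$. The continuous function $\hat\mu_ne^{-\ell_n/k_n}$ takes values among the $k_n$th roots of unity and equals $1$ at the origin, so it is identically $1$. Hence

$$\psi_n=k_n(e^{\ell_n/k_n}-1)\to\psi\quad\text{uniformly on } I.$$

In particular, $B=\sup_n\sup_I|\psi_n|$ is finite.

For $\xi=e^{itx}$ we have $\xi^2-1=2(\xi-1)+(\xi-1)^2$ and $|\xi-1|^2=-2\Re(\xi-1)$. Integration gives

$$|\psi_n(2t)|\le2|\psi_n(t)|-2\Re\psi_n(t)\le4|\psi_n(t)|.$$

By iteration, $|\psi_n(t)|\le B\max\{1,4t^2/a^2\}\le C(1+t^2)$ on all of $\mathbf R$. It follows that

$$|\hat\nu(t)|=\lim_{n\to\infty}|1+\psi_n(t)/k_n|^{k_n}\ge e^{-C(1+t^2)}>0.$$

Thus the first paragraph applies to every $a>0$. $\square$

*Proof of Theorem 1.1.* $(1)\Rightarrow(2)$. Let $\psi=\lim\psi_n$, as given by Lemma 3.1. This function is continuous, vanishes at $0$, and is bounded in modulus by $C(1+t^2)$. Put

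$$h(y)=\int_0^\infty e^{-s}\psi(-s/y)\,ds,\qquad y\ge1.$$

By dominated convergence, $h$ is continuous and $h(y)\to0$ as $y\to\infty$. By (3.1) and dominated convergence again,

$$\sup_{y\ge1}|L_n(iy)-h(y)|\le\int_0^\infty e^{-s}\sup_{|t|\le s}|\psi_n(t)-\psi(t)|\,ds\to0.$$

So there are $y_0\ge1$ and $n_0$ such that $|L_n(iy)|\le1/2$ whenever $y>y_0$ and $n>n_0$. In particular, $iy(1+h(y))\in\mathbf C^+$ for $y>y_0$.

Let $\rho$ be the vague limit of any subsequence of $\rho_n$. Lemma 2.2(b) and (2.2) give

$$G_\rho\big(iy(1+h(y))\big)=\frac1{iy},\qquad y>y_0.$$

Since $iy(1+h(y))\sim iy$, relation (2.1) shows that $\rho(\mathbf R)=1$. The same equation prescribes $G_\rho$ on a nonconstant continuous curve in $\mathbf C^+$, so $\rho$ does not depend on the subsequence. By Helly's theorem, $\rho_n\to\rho$ weakly.

$(2)\Rightarrow(3)$. Fix $z\in\mathbf C^+$ and set $w_n=z/k_n+(1-1/k_n)F_{\rho_n}(z)$. Then $w_n\to F_\rho(z)$. By (3.1) and Lemma 2.2(a),

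$$H^{\gamma_n,\sigma_n}(w_n)=w_n\big(zG_{\rho_n}(z)-1\big)\to z-F_\rho(z).$$

Lemma 2.3 with $\lambda=\rho$ yields (3). Substituting $z=u+\phi_\rho(u)$ in (2.5), we also obtain $H^{\gamma,\sigma}(u)=\phi_\rho(u)$.

$(3)\Rightarrow(1)$. The integrand defining $\psi^{\gamma,\sigma}$ is continuous in $(t,x)$, and it is bounded when $t$ stays bounded. Hence $\psi^{\gamma,\sigma}$ is continuous, and $\psi_n\to\psi^{\gamma,\sigma}$ pointwise by (3.1). Therefore

$$\hat\mu_n(t)^{k_n}=\big(1+\psi_n(t)/k_n\big)^{k_n}\to\exp\psi^{\gamma,\sigma}(t).$$

Lévy's continuity theorem gives (1), with $\hat\nu=\exp\psi^{\gamma,\sigma}$. $\square$

## 4. Infinite divisibility and domains of attraction

To obtain Theorem 1.2 without quoting either Lévy–Hinčin formula, we check that every pair occurs as a limit.

4.1. LEMMA. *For every pair $(\gamma,\sigma)$ there are $\mu_n\in\mathcal M$ which satisfy condition* (3) *of Theorem 1.1 with this pair and with $k_n=n$.*

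*Proof.* Obtain $\tau_n$ from $\sigma$ by moving the mass of the interval $(-n^{-1/4},n^{-1/4})$ to the point $n^{-1/4}$. Then $\tau_n\to\sigma$ weakly, and

$$p_n=\int\frac{1+x^2}{nx^2}\,d\tau_n(x)=O(n^{-1/2}),\qquad b_n=\gamma-\int\frac{d\tau_n(x)}{x}=O(n^{1/4}).$$

For large $n$ we have $p_n<1$, and the equation $n(1-p_n)a_n/(1+a_n^2)=b_n$ has a real solution $a_n=O(n^{-3/4})$. For these $n$ define

$$d\mu_n(x)=\frac{1+x^2}{nx^2}\,d\tau_n(x)+(1-p_n)\,d\delta_{a_n}(x),$$

and choose the remaining $\mu_n$ arbitrarily. For large $n$ we then have $\gamma_n=\gamma$, while $\sigma_n-\tau_n$ is a positive measure of mass at most $na_n^2\to0$. $\square$

*Proof of Theorem 1.2.* By Lemma 4.1 and Theorem 1.1, the measures $\nu_*^{\gamma,\sigma}$ and $\nu_\boxplus^{\gamma,\sigma}$ exist for every pair. Their defining formulas show that addition of pairs corresponds to $*$ and to $\boxplus$, respectively. The pair $(\gamma/m,\sigma/m)$ thus provides $m$th roots, and the measures are infinitely divisible.

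Conversely, let a measure be infinitely divisible for one of the convolutions. Apply Theorem 1.1 with $k_n=n$ and with $\mu_n$ an $n$th root of that measure. We conclude that it has the form $\nu_*^{\gamma,\sigma}$ or $\nu_\boxplus^{\gamma,\sigma}$, as the case may be.

Suppose that two pairs give the same measure in one of the two families. Take the two sequences supplied by Lemma 4.1, and form a third by using one for even $n$ and the other for odd $n$. This sequence satisfies (1) or (2), hence (3), and so the two pairs coincide. Both parametrizations are therefore bijective.

Theorem 1.1 now says that each of the relations

$$\mu_n^{*k_n}\to\nu_*^{\gamma,\sigma},\qquad \mu_n^{\boxplus k_n}\to\nu_\boxplus^{\gamma,\sigma}$$

is equivalent to (3) with the pair $(\gamma,\sigma)$. This proves the assertions about convergence and about domains of attraction.

Finally, replacing $\mu_n$ by its image under $x\mapsto ax+b/k_n$ replaces both $\mu_n^{*k_n}$ and $\mu_n^{\boxplus k_n}$ by their images under $x\mapsto ax+b$. Hence $\Lambda$ commutes with increasing affine maps. It also turns $*$ into $\boxplus$, and it fixes the point masses, which correspond to $\sigma=0$. A stable law is equivalent to each of its powers, so it is infinitely divisible. Thus $\Lambda$ and $\Lambda^{-1}$ are defined on the respective stable laws and preserve stability. $\square$

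## 5. Boolean limit laws

For $\mu\in\mathcal M$ put $E_\mu(z)=z-F_\mu(z)$. The Boolean convolution of Speicher and Woroudi [12] is the operation $\uplus$ on $\mathcal M$ characterized by $E_{\mu\uplus\mu'}=E_\mu+E_{\mu'}$. The extension of Theorem 1.1 to this operation, which is [4, Theorem 6.3], requires no further tools.

5.1. THEOREM. *The conditions of Theorem 1.1 hold if and only if $\beta_n=\mu_n^{\uplus k_n}$ converges weakly to some $\beta\in\mathcal M$. In that case $E_\beta=H^{\gamma,\sigma}$.*

*Proof.* By (3.1),

$$E_{\beta_n}(z)=k_nE_{\mu_n}(z)=\frac{F_{\mu_n}(z)}{z}\,H^{\gamma_n,\sigma_n}(z).\tag{5.1}$$

Suppose that (3) holds. Then $zL_n(z)\to H^{\gamma,\sigma}(z)$, so $F_{\mu_n}(z)=z/(1+L_n(z)/k_n)\to z$. By (5.1),

$$F_{\beta_n}(z)\to z-H^{\gamma,\sigma}(z)\in\mathbf C^+.$$

Every vague cluster point of $\beta_n$ therefore has Cauchy transform $1/(z-H^{\gamma,\sigma}(z))$. Its mass is $1$ by (2.1), since $H^{\gamma,\sigma}(iy)=\phi_\rho(iy)=o(y)$. Hence $\beta_n$ converges weakly to a measure $\beta\in\mathcal M$ with $E_\beta=H^{\gamma,\sigma}$.

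Conversely, suppose that $\beta_n\to\beta$ weakly. Then $E_{\mu_n}=E_{\beta_n}/k_n\to0$ pointwise, and (5.1) gives $H^{\gamma_n,\sigma_n}(z)\to z-F_\beta(z)$. Condition (3) follows from Lemma 2.3, with $\lambda=\delta_0$, $\rho=\beta$ and $w_n=z$. $\square$
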